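\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tb}{\mathit{tb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cro}{\operatorname{cr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Legendrian links in thickened surfaces]{Rulings, augmentations and skein invariants of Legendrian links in thickened surfaces}
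\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Legendrian links in $S\times\R$, with $S$ any Liouville surface, we bound the Thurston-Bennequin number using the Kauffman and HOMFLY-PT skein modules. A bound is sharp exactly when the link has a generalized normal ruling, and exactly when its Chekanov-Eliashberg DGA has an augmentation. This was known for the disk and the annulus. We also express the whole extremal coefficient as a sum over rulings. In the Kauffman case we show that it carries the same information as the numbers of augmentations over finite fields, sorted by monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman polynomial $F_L$ and the HOMFLY-PT polynomial $P_L$ bound the Thurston-Bennequin number of a Legendrian link from above, both in $\R^3$ \cite{FT} and in the solid torus $J^1(S^1)$ \cite{CG}. In both manifolds the cases of equality are understood. The following is due to Fuchs, Ishkhanov, Sabloff and Rutherford \cite{F,FI,S,R1} in $\R^3$, and to Lavrov and Rutherford \cite{LR} in $J^1(S^1)$.

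\begin{theorem}\label{thm:known}
For a Legendrian link $L$ in $\R^3$ or $J^1(S^1)$ the following are equivalent:
\begin{enumerate}
\item $\tb(L)=-\deg_aF_L$ (resp. $\tb(L)=-\deg_aP_L$).
\item $L$ has a $1$-graded (resp. $2$-graded) generalized normal ruling.
\item The Chekanov-Eliashberg DGA of $L$ has a $1$-graded (resp. $2$-graded) augmentation to $\Z/2$.
\end{enumerate}
\end{theorem}

Leverson \cite{Le} later extended the equivalence of (2) and (3) to arbitrary fields, and to links in $\#^k(S^1\times S^2)$.

The two manifolds in Theorem \ref{thm:known} are the first members of an infinite family. Let $S$ be a compact connected surface with nonempty boundary and Liouville form $\theta$, and give $S\times\R$ the contact form $dz-\theta$. The disk yields $\R^3$ and the annulus yields $J^1(S^1)$. For general $S$, the DGA was constructed in \cite{EES} and made combinatorial by Bj\"orklund \cite{Bj}, and the skein modules were computed by Przytycki \cite{P} and Lieberum \cite{Li}. As far as we know, no relation between the two, and no skein theoretic bound on $\tb$, has been established in this generality. We define generalized normal rulings for every $S$ and prove:

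\begin{theorem}\label{thm:main}
Let $S$ be any Liouville surface and $L\subset S\times\R$ a Legendrian link.
\begin{enumerate}
\item We have $\tb(L)\le-\deg_aF_L$ (resp. $\tb(L)\le-\deg_aP_L$). Equality holds if and only if $L$ has a $1$-graded (resp. $2$-graded) generalized normal ruling.
\item Let $\F$ be any field and let $L$ carry a $\Z/p$-valued Maslov potential. The DGA of $L$ has a $p$-graded augmentation to $\F$ if and only if $L$ has a $p$-graded generalized normal ruling.
\end{enumerate}
\end{theorem}

Here $F_L$ and $P_L$ are expanded in a basis of \emph{basic fronts} $B_\gamma$. For the annulus these may be taken to be the products $A_\lambda$ of \cite{LR}. By (1), the coordinates of $a^{\tb(L)}F_L$ are finite at $a=\infty$. We call the resulting combination of the $B_\gamma$ the \emph{extremal coefficient} of $F_L$, and likewise for $P_L$.

Theorem \ref{thm:main} only decides whether this coefficient vanishes. In $J^1(S^1)$, one specialization of it is known to be the ordinary ruling polynomial \cite{R2,LR}. We determine all of it, by means of a sum $\cR^p(L)$ over generalized normal rulings with values in an explicit module $\cM^p$ (Definition \ref{def:poly}).

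\begin{theorem}\label{thm:coef}
For $p=1$ (resp. $p=2$), the map $B_\gamma\mapsto\cR^p(B_\gamma)$ is an isomorphism from the $\Q(z)$-span of the $B_\gamma$ to $\Q(z)\otimes\cM^p$. It sends the extremal coefficient of $F_L$ (resp. $P_L$) to $\cR^p(L)$.
\end{theorem}

An augmentation $\varepsilon$ has a \emph{monodromy} $X_\varepsilon$ (Definition \ref{def:mono}). For the annulus this is a conjugacy class of invertible matrices.

\begin{theorem}\label{thm:count}
Let $q$ be a prime power and specialize $z=q^{1/2}-q^{-1/2}$. There is an injective linear map $\Phi_q$ from $\R\otimes\cM^1$ to the real vector space with basis the monodromies over $\F_q$, with the following property. If $L$ is in the resolved form of Section \ref{sec:dga}, with $r$ Reeb chords and $\beta$ base points, then
\[
q^{-r/2}(q-1)^{-\beta}\sum_{\varepsilon}[X_\varepsilon]=\Phi_q\big(\cR^1(L)\big),
\]
where $\varepsilon$ runs over the $1$-graded augmentations to $\F_q$. Consequently, the Kauffman polynomials of two links have the same extremal coefficient if and only if these normalized counts agree for infinitely many $q$.
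\end{theorem}

For the disk, Theorem \ref{thm:count} is the ungraded case of a formula of Henry and Rutherford \cite{HR}, which Su \cite{Su} extended to tangles. The closest work on general surfaces is that of Haiden \cite{H1}. He maps a skein algebra of $\Z$-graded Legendrian links to the Hall algebra of the Fukaya category of $S$. He proves this map injective for disks and the annulus, and conjectures that it is always injective. Theorem \ref{thm:count} is an ungraded counterpart of that statement for all $S$.

\begin{remark}
(i) By Theorem \ref{thm:main}, the existence of a $1$- or $2$-graded augmentation depends only on $\tb$ and the smooth link type. A link with such an augmentation maximizes $\tb$.

(ii) We prove the counting formula only for $p=1$, and we do not claim Haiden's conjecture itself.
\end{remark}

\subsection{Organization}
Section 2 sets up fronts, rulings and skein modules. Section 3 studies $\cR^p$ and compares it with the rulings of \cite{LR}. Theorems \ref{thm:main}(1) and \ref{thm:coef} are deduced in Section 4 from the case of $\R^3$. Section 5 proves Theorems \ref{thm:main}(2) and \ref{thm:count}.

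\section{Background on Legendrian links in thickened surfaces}

\subsection{Front diagrams}
We use a form of the diagrams of \cite{Bj}. Write $S$ as a disk with $h$ bands. The Liouville forms inducing a given orientation form a convex set, so after adding cylindrical ends we are free to choose $\theta$. We take one whose skeleton is a wedge of $h$ circles, lifting to a Legendrian graph $\Gamma$. Near the vertex there are coordinates with contact form $dz-y\,dx$ in which the $2h$ half-edges have fronts $z=\lambda x^2$, $x\ge0$, for distinct $\lambda$. Each edge has a standard $1$-jet neighborhood.

A \emph{front} $T$ is a generic front diagram in a vertical strip, with no endpoints on the left. Its right endpoints are numbered from the top and divided into $2h$ consecutive, possibly empty, \emph{bundles}, one for each half-edge. The bundles at the ends of the $i$-th edge are called $i^+$ and $i^-$, and $\alpha'$ denotes the bundle opposite to $\alpha$.

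Suppose that $i^+$ and $i^-$ have the same size $n_i$ for every $i$. Place $T$ at the vertex and join the $k$-th point of $i^+$ to the $k$-th point of $i^-$ by a push-off of the edge. The resulting link is the \emph{closure} of $T$, and its \emph{level} is $\sum n_i$. Every Legendrian link is isotopic to a closure: contract it towards $\Gamma$ by the Liouville flow, and push the crossings and cusps along the edges to the vertex. We write $L$ for the closure of $T$.

Read from left to right, a front is a word in crossings $\sigma_j$, left cusps $\ell_j$ and right cusps $r_j$, each involving strands $j$ and $j+1$. A superscript $\alpha$ means that the operation takes place in the bundle $\alpha$, with $j$ counted from the top of that bundle. A singularity pushed along an edge comes back reflected in $x$. Hence the \emph{slides}
\begin{equation}\label{eq:slide}
T\sigma_j^\alpha\sim T\sigma_j^{\alpha'},\qquad Tr_j^\alpha\sim T\ell_j^{\alpha'}
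\end{equation}
are Legendrian isotopies of closures.

\subsection{Maslov potentials and normal rulings}
Fix $p\ge0$ and integers $w_1,\dots,w_h$; the latter encode a line field on $S$. A \emph{Maslov potential} assigns elements $\mu\in\Z/p$ to the strands of $T$, the upper strand at a cusp exceeding the lower by $1$. The sizes of the bundles and the potentials of their points form the \emph{end data} $E$. We call $E$ \emph{balanced} if $i^+$ and $i^-$ have equal size, and the potentials of $i^+$ exceed those of $i^-$ by $w_i$, point by point. Only fronts with balanced end data are closed up. In connection with $P_L$ we take $p=2$ and all $w_i$ odd, so that a potential is an orientation.

A \emph{state} on $E$ is a fixed point free involution $\tau$ of the points such that each \emph{arc} $(i,j)$, meaning $i<j=\tau(i)$, has $\mu_i=\mu_j+1$. Arcs $(i,j)$ and $(i',j')$ \emph{interlace} if $i<i'<j<j'$ or $i'<i<j'<j$. Let $V(E)$ be the free $\Z[z^{\pm1}]$-module on the states.

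The elementary tangles act on the right. The cusp $\ell_j$ inserts an arc $(j,j+1)$. The cusp $r_j$ deletes this arc and multiplies by $z^{-1}$, and gives $0$ if the arc is absent. For a crossing, let $s_j=(j\ \,j+1)$, and let $\delta$ be $1$ if $\mu_j=\mu_{j+1}$ and $0$ otherwise. Then
\begin{equation}\label{eq:cross}
\tau\sigma_j=\begin{cases}
0&\text{if }\tau(j)=j+1,\\
s_j\tau s_j&\text{if the arcs at $j$ and $j+1$ interlace},\\
s_j\tau s_j+\delta z\,\tau&\text{otherwise}.
\end{cases}
\end{equation}

Let $R(T)\in V(E)$ be the result of applying the word $T$ to the empty state. A choice of one term at each step is a $p$-graded \emph{normal ruling} $\rho$ of $T$, and each choice of the term $z\tau$ is a \emph{switch}. This is the usual definition, since the normality condition says that the two arcs do not interlace. Writing $\tau_\rho$ for the final state,
\[
R(T)=\sum_\rho z^{\#\text{switches}-\#\text{right cusps}}\,\tau_\rho .
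\]
This vector is invariant under Legendrian isotopy of $T$ \cite{ChP,Su}. For the bilinear form that makes the states orthonormal,
\begin{equation}\label{eq:adj}
(x\sigma_j,y)=(x,y\sigma_j),\qquad (xr_j,y)=z^{-1}(x,y\ell_j).
\end{equation}

\subsection{Generalized normal rulings}
An arc is \emph{internal} if both of its ends lie in one bundle. Let $\tau^\alpha$ be the involution of the bundle $\alpha$ that has the internal arcs of $\tau$ and fixes the other points. Let $\bar\tau$ be $\tau$ with all internal arcs deleted, and call $\tau$ \emph{reduced} if $\tau=\bar\tau$. A balanced state is \emph{matched} if $\tau^{i^+}=\tau^{i^-}$ for all $i$. In that case $\pi(\tau)$ denotes the total number of arcs of the $\tau^{i^+}$.

\begin{definition}
A \emph{generalized normal ruling} of $L$ is a normal ruling of $T$ whose final state is matched.
\end{definition}

\begin{definition}\label{def:poly}
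The $\Z[z^{\pm1}]$-module $\cM^p$ is generated by the reduced balanced states. Its relations are $\tau\sigma_j^\alpha=\tau\sigma_j^{\alpha'}$, for all reduced $\tau$ such that both sides are balanced. For a balanced state put $\Pi(\tau)=z^{-\pi(\tau)}[\bar\tau]$ if $\tau$ is matched, and $\Pi(\tau)=0$ if not. The \emph{generalized ruling polynomial} is
\[
\cR^p(L)=\Pi(R(T))=\sum_{\rho}z^{\#\text{switches}-\#\text{right cusps}-\pi(\tau_\rho)}\,[\bar\tau_\rho],
\]
the sum being over the generalized normal rulings.
\end{definition}

The module $\cM^p$ is graded by level. We write $\cM^p_n$ for its part of level at most $n$.

\subsection{Basic fronts and the skein modules}
Let $p\in\{1,2\}$. Let $\cC$ be the set of finite multisets of nontrivial conjugacy classes in $\pi_1(S)$, where for $p=1$ a class is identified with its inverse. For $\gamma\in\cC$, let $|\gamma|$ be the total length of its cyclically reduced words.

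A reduced balanced state describes a collection of closed curves in $\Gamma$ without backtracking. Thus $\cC$ is the set of orbits of reduced balanced states under simultaneous permutations of the bundles $i^+$ and $i^-$.

For any state $\tau$, choose a front $T_\tau$ without right cusps whose components have no self-crossings and join the endpoints as $\tau$ does. It has exactly one switchless ruling, so
\begin{equation}\label{eq:modz}
R(T_\tau)\in\tau+z\,\Z[z]\{\text{states}\}.
\end{equation}
For each $\gamma\in\cC$ choose a state $\tau$ in the orbit $\gamma$. The \emph{basic front} $B_\gamma$ is the closure of $T_\tau$. It has level $|\gamma|$.

Let $K=\Q(a,z)$. Let $\cS^1$ be the $K$-space spanned by framed unoriented links in $S\times\R$, modulo $L_+-L_-=z(L_0-L_\infty)$. Let $\cS^2$ be spanned by framed oriented links, modulo $L_+-L_-=zL_0$. In both, a positive twist of the framing multiplies by $a$. A split unknot multiplies by $(a-a^{-1})/z+1$ in $\cS^1$, and by $(a-a^{-1})/z$ in $\cS^2$.

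Write $\br{L}\in\cS^p$ for the class of a Legendrian link with its contact framing. For oriented $L$, let $\tb(L)$ be the writhe of its projection to $S$. Then $a^{-\tb(L)}\br L$ is an invariant of smooth isotopy, denoted $F_L$ for $p=1$ and $P_L$ for $p=2$.

Let $\cO=\{f\in K:\deg_af\le0\}$. This is a discrete valuation ring with uniformizer $a^{-1}$ and residue field $\Q(z)$. We need two known results.

\begin{theorem}[\cite{FT,R1}]\label{thm:R3}
For a Legendrian link in $\R^3$, the class $\br L\in\cS^p=K$ lies in $\cO$. Its residue is the ruling polynomial $\sum_\rho z^{\#\mathrm{switches}-\#\mathrm{right\ cusps}}$, summed over the $p$-graded normal rulings.
\end{theorem}

\begin{theorem}[{\cite[Appendix]{Li}}; also \cite{P} for $p=2$]\label{thm:Li}
The space $\cS^p$ has a basis indexed by $\cC$. The element indexed by $\gamma$ is a descending link along the cyclically reduced words of $\gamma$. In particular, it passes through the bands $|\gamma|$ times.
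\end{theorem}

We will show in Theorem \ref{thm:lattice} that the $\br{B_\gamma}$ also form a basis. The degree $\deg_a$ of an element of $\cS^p$ is the largest $a$-degree of its coordinates in that basis. It does not depend on the choices made.

\section{Computation of generalized ruling polynomials}

\subsection{Sliding through a band}
Let $\mathcal L_n$ be the module generated by the balanced states of level at most $n$, subject to the relations
\begin{equation}\label{eq:rel}
\tau\sigma_j^\alpha=\tau\sigma_j^{\alpha'},\qquad \tau r_j^\alpha=\tau\ell_j^{\alpha'},
\end{equation}
whenever the end data on both sides are balanced and of level at most $n$.

\begin{proposition}\label{prop:slide}
The map $\Pi$ induces an isomorphism $\mathcal L_n\to\cM^p_n$.
\end{proposition}

\begin{proof}
We first check that $\Pi$ respects \eqref{eq:rel}. We may assume that $\tau$ is matched along the other bands, since otherwise both sides go to $0$. Let $\pi$ be the number of arcs of $\tau^\alpha$ plus the number of arcs of $\tau^{i^+}$ for the other bands $i$.

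In the cusp relation, both sides go to $0$ unless $\tau^\alpha$ is obtained from $\tau^{\alpha'}$ by inserting the arc $(j,j+1)$. If it is, both go to $z^{-\pi}[\bar\tau]$.

For the crossing relation, note that an arc leaving the bundle interlaces an internal arc exactly when its end lies inside that arc. So if $\tau^\alpha$ does not fix both $j$ and $j+1$, then $\sigma_j^\alpha$ leaves $\bar\tau$ unchanged and replaces $\tau^\alpha$ by a combination $\sum_\upsilon m(\tau^\alpha,\upsilon)\upsilon$. By \eqref{eq:cross}, the matrix $m$ is symmetric and is the same for $\alpha$ and $\alpha'$. Each $\upsilon$ that occurs has as many arcs as $\tau^\alpha$, and does not fix both points. If instead $\tau^\alpha$ fixes both points, then $\sigma_j^\alpha$ leaves $\tau^\alpha$ unchanged and acts on $\bar\tau$ as a crossing. There are three cases.
\begin{itemize}
\item Neither $\tau^\alpha$ nor $\tau^{\alpha'}$ fixes both points. Then both sides go to $m(\tau^\alpha,\tau^{\alpha'})z^{-\pi}[\bar\tau]$.
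\item Exactly one of them does. Then both sides go to $0$.
\item Both do. Then both sides go to $0$ unless $\tau^\alpha=\tau^{\alpha'}$, in which case we obtain $z^{-\pi}$ times a defining relation of $\cM^p$.
\end{itemize}

The inclusion of the reduced states induces a map $\cM^p_n\to\mathcal L_n$ with left inverse $\Pi$. It remains to show that the reduced states span $\mathcal L_n$. We use induction on the level, and then on the length of a shortest internal arc. Let $(j,j')$ be such an arc of $\tau$, lying in the bundle $\alpha$.

If $j'=j+1$, then $\tau=\tau_0\ell_j^\alpha=\tau_0r_j^{\alpha'}$, and the right side has lower level. Otherwise minimality forces the arc at $j+1$ to interlace $(j,j')$. Put $\tau_0=s_j\tau s_j$. Then $\tau_0\sigma_j^\alpha=\tau+\delta z\tau_0$, so in $\mathcal L_n$
\[
\tau=\tau_0\sigma_j^{\alpha'}-\delta z\,\tau_0 .
\]
Every state on the right has the shorter internal arc $(j+1,j')$.
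\end{proof}

Thus $\cR^p$ is unchanged by Legendrian Reidemeister moves and by slides.

\subsection{Nonvanishing and spanning}

\begin{lemma}\label{lem:pos}
The image of $\cR^p(L)$ in $\Q(z)\otimes\cM^p$ is nonzero if and only if $L$ has a $p$-graded generalized normal ruling.
\end{lemma}

\begin{proof}
Let $e(\tau)$ be the number of ordered pairs of arcs $(i,j)$, $(i',j')$ with $i<i'$, $j<j'$ and $\mu_i=\mu_{i'}$, plus the number of ordered pairs with $i<j'$ and $\mu_i=\mu_{j'}$.

Exchanging two adjacent points on different arcs turns an interlacing pair into a non-interlacing one, or conversely. The value of $e$ on the interlacing state exceeds its value on the other state by $\delta$. This is seen in the first count if the two points are both upper ends or both lower ends, and in the second count otherwise.

Put $z=u-u^{-1}$ and $\psi(\tau)=u^{-e(\tau)}$. For reduced $\tau$, \eqref{eq:cross} gives $\psi(\tau\sigma_j^\alpha)=u^\delta\psi(\tau)$. So $\psi$ descends to a map $\Q(z)\otimes\cM^p\to\Q(u)$. Each generalized normal ruling contributes to $\psi(\cR^p(L))$ a term that is positive for real $u>1$.
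\end{proof}

\begin{lemma}\label{lem:span}
For $p\in\{1,2\}$, the elements $\cR^p(B_\gamma)$ with $|\gamma|\le n$ span $\Q(z)\otimes\cM^p_n$.
\end{lemma}

\begin{proof}
The relations of level $m$ have coefficients in $\Z[z]$. They therefore define a finitely generated module $M$ over the local ring $\Q[z]_{(z)}$. At $z=0$ they identify the states in one orbit, so $M/zM$ has basis $\{\gamma:|\gamma|=m\}$. By \eqref{eq:modz}, the level $|\gamma|$ component of $\cR^p(B_\gamma)$ reduces to $\gamma$. By Nakayama's lemma these components span $M$. All other components of $\cR^p(B_\gamma)$ have lower level, so the lemma follows by induction on $n$.
\end{proof}

\subsection{The solid torus}
Take $h=1$ and $w_1=1$, with $1^+$ the upper bundle. An annular front $P$ with $n$ strands at $x=0$ is presented by $C_nP$. Here $C_n$ is the $n$-copy of a left cusp, and $P$ is placed on the upper bundle. In particular, the products $A_\lambda$ (or $A_\lambda A_{-\mu}$, if $p=2$) of \cite{LR} are a choice of basic fronts.

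Let $\mathrm{id}_k$ be the reduced state joining the two bundles of size $k$ in order. For a positive braid $b$ on $k$ strands, let $[b]\in\cM^p$ be the class of $\mathrm{id}_k\cdot b$.

\begin{proposition}\label{prop:annulus}
In $J^1(S^1)$,
\[
\cR^p(L)=\sum_\rho z^{\#\mathrm{switches}-\#\mathrm{right\ cusps}}\,[b_\rho].
\]
Here $\rho$ runs over the generalized normal rulings of $P$ in the sense of \cite{LR}, and $b_\rho$ is the positive braid formed by the fixed point strands of $\rho$.
\end{proposition}

\begin{proof}
We claim that $R(C_n)=\sum z^{\pi(\tau)}\tau$, summed over the matched states with $\bar\tau=\mathrm{id}$.

Suppose first that a ruling of $C_n$ ends in a reduced state and has a switch. To the right of the last switch, each arc joins the upper branch of a cusp to a lower branch beneath it. Just after any crossing of $C_n$, an upper branch lies directly above a lower branch. So the arcs at the last switch interlace, which is impossible. This proves the claim for the coefficients of reduced states.

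Next, there are Legendrian isotopies $C_n\sigma_j^\alpha\simeq C_n\sigma_j^{\alpha'}$ and $C_{n+2}r_j^\alpha\simeq C_n\ell_j^{\alpha'}$. By \eqref{eq:adj}, the functional $\tau\mapsto z^{-n}(\tau,R(C_n))$, where $n$ is the level of $\tau$, therefore respects \eqref{eq:rel}. By Proposition \ref{prop:slide} it factors through $\Pi$, and the claim follows.

Now apply $P$. The involution $\tau^{1^+}$ evolves by the rules of \cite{LR}, and a crossing of two of its fixed points acts on $\bar\tau$. The final state is matched exactly when $\tau^{1^+}$ returns to its initial value. The factors $z^{\pi}$ and $z^{-\pi}$ cancel.
\end{proof}

\begin{example}
For the link $L_1$ of \cite[Section 3.4]{LR}, the extremal coefficient of the Kauffman polynomial is
\[
(1+z^2)A_2A_1+(z+z^3)A_3-(z+z^3)A_1 .
\]
Proposition \ref{prop:annulus} gives $\cR^1(A_1)=[A_1]$, $\cR^1(A_3)=[A_3]$ and $\cR^1(A_2A_1)=[A_2A_1]+z[A_1]$. The negative terms cancel, and Theorem \ref{thm:coef} yields $\cR^1(L_1)=(1+z^2)[A_2A_1]+(z+z^3)[A_3]$.
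\end{example}

\section{The Thurston-Bennequin estimates}

In this section $p\in\{1,2\}$. For end data $E$, not necessarily balanced, let $\cS(E)$ be the skein space of framed tangles in a ball with ends $E$. Let $\Lambda(E)\subset\cS(E)$ be the $\cO$-span of the classes $\br T$ of fronts with their contact framings. For related descriptions of Legendrian tangles, see \cite{H2,MR}.

\begin{lemma}\label{lem:tangle}
The $\br{T_\tau}$ form a $K$-basis of $\cS(E)$ and an $\cO$-basis of $\Lambda(E)$. The assignment $\br T\mapsto R(T)$ induces an isomorphism $\Lambda(E)/a^{-1}\Lambda(E)\cong\Q(z)\otimes V(E)$.
\end{lemma}

\begin{proof}
Changing crossings until a tangle is descending shows that $\dim\cS(E)$ is at most the number of states.

Let $E$ have $N$ points. Gluing the reflection of $T_\tau$ to the right of $T$ gives a closed front in $\R^3$. Its class $\lambda_\tau(T)\in K$ depends linearly on $\br T$. By Theorem \ref{thm:R3} and \eqref{eq:adj}, $\lambda_\tau(T)$ lies in $\cO$ and has residue $z^{-N/2}(R(T),R(T_\tau))$.

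By \eqref{eq:modz}, the $R(T_\tau)$ form a basis of $\Q(z)\otimes V(E)$. So the matrix $(\lambda_\tau(T_\upsilon))$ is invertible over $\cO$. Hence the $\br{T_\tau}$ are independent, and so they are a basis of $\cS(E)$.

Write $\br T=\sum f_\upsilon\br{T_\upsilon}$. Applying the $\lambda_\tau$ shows that $f_\upsilon\in\cO$. Taking residues gives $R(T)=\sum f_\upsilon(\infty)R(T_\upsilon)$.
\end{proof}

\begin{theorem}\label{thm:lattice}
The $\br{B_\gamma}$ form a $K$-basis of $\cS^p$, and an $\cO$-basis of the $\cO$-span of all Legendrian links. The $\cR^p(B_\gamma)$ form a basis of $\Q(z)\otimes\cM^p$. If $\br L=\sum f_\gamma\br{B_\gamma}$, then
\[
\cR^p(L)=\sum_\gamma f_\gamma(\infty)\,\cR^p(B_\gamma).
\]
\end{theorem}

\begin{proof}
Let $\Lambda_n\subset\cS^p$ be the $\cO$-span of the closures of level at most $n$. It is the image of $\bigoplus_E\Lambda(E)$, taken over the finitely many balanced $E$ of level at most $n$, so it is finitely generated. Lemma \ref{lem:tangle} gives a surjection
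\[
\bigoplus_E\Q(z)\otimes V(E)\longrightarrow\Lambda_n/a^{-1}\Lambda_n,\qquad R(T)\longmapsto\br L .
\]
For any end data, the vectors $R(T)$ span $\Q(z)\otimes V(E)$. Since the slides \eqref{eq:slide} preserve $\br L$, this surjection respects \eqref{eq:rel}. By Proposition \ref{prop:slide} it induces a surjection
\[
\kappa:\Q(z)\otimes\cM^p_n\longrightarrow\Lambda_n/a^{-1}\Lambda_n,\qquad\kappa(\cR^p(L))=\br L .
\]
By Lemma \ref{lem:span} and Nakayama's lemma, the $\br{B_\gamma}$ with $|\gamma|\le n$ generate $\Lambda_n$.

A framed link that passes through the bands at most $n$ times is the closure of a smooth tangle of level at most $n$. By Lemma \ref{lem:tangle}, its class lies in $K\Lambda_n$. So Theorem \ref{thm:Li} gives
\[
\dim_KK\Lambda_n\ge\#\{\gamma:|\gamma|\le n\}.
\]
Our generators are therefore independent, and form an $\cO$-basis of $\Lambda_n$. Now $\kappa$ sends the spanning set $\{\cR^p(B_\gamma)\}$ to a basis. Hence this set is a basis and $\kappa$ is an isomorphism. The formula for $\cR^p(L)$ is obtained by applying $\kappa^{-1}$ to $\br L$. As $n$ is arbitrary, the theorem follows.
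\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(1) and \ref{thm:coef}]
Since $\br L=a^{\tb(L)}F_L$ (resp. $a^{\tb(L)}P_L$), the estimate says that every $f_\gamma$ lies in $\cO$. This and Theorem \ref{thm:coef} are contained in Theorem \ref{thm:lattice}. The estimate is sharp exactly when some $f_\gamma(\infty)\ne0$, that is, when $\cR^p(L)\neq0$ in $\Q(z)\otimes\cM^p$. Now apply Lemma \ref{lem:pos}.
\end{proof}

\section{Augmentations and monodromy}

Orient $L$ and place at least one base point on each component. The DGA is generated over $\Z$ by the double points of the projection to $S$, together with an invertible generator $t$ for each base point. Its differential $\partial$ counts immersed polygons with one positive corner \cite{EES,Bj}.

We use the usual signs, as recalled in \cite{Su}. At each positive crossing, the two quadrants on one chosen side of the understrand have sign $-1$. All other quadrants have sign $+1$.

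A \emph{$p$-graded augmentation} is a unital ring map $\varepsilon$ to $\F$ that satisfies $\varepsilon\partial=0$ and vanishes on generators of nonzero degree mod $p$. Its existence is independent of the Legendrian representative and of the base points \cite{EES,Bj,NR}. Since $\F$ is commutative, we ignore the order of factors. We also use the same letter for a generator and for its value.

\subsection{The DGA of a resolved front}\label{sec:dga}
Apply Ng's resolution \cite{Ng} to $T$. Between singularities, the slopes of the strands are then ordered like their heights. Each crossing of $T$ gives a generator $b$ of degree $\mu_j-\mu_{j+1}$, with potentials taken to the left of the crossing. Each right cusp gives a generator $c$ of degree $1$ followed by a loop, on which we put a base point.

Let the strands fan out to the edges with their slopes in the same order. Along the $i$-th edge, take them to be graphs of functions $f_1>\dots>f_{n_i}$ such that each $f_k-f_l$, $k<l$, has a single critical point, a maximum. This is a small perturbation of the $n_i$-copy defined by a function with one maximum.

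The projection to the band is then a half twist. We arrange that, starting from $i^+$, strand $1$ descends across the others, then strand $2$ descends across strands $3,\dots,n_i$, and so on. This gives generators $\xi_{kl}$, $k<l$, of degree $\mu_k-\mu_l$. Put a base point on each strand where it enters the band from $i^+$. We call this the \emph{resolved form} of $L$. At every positive crossing we put the minus signs below the understrand.

To find the polygons we follow Sivek's method \cite{Si}. Cut $S$ along a vertical segment after each singularity of $T$, and along a segment across each end of each band. A polygon is cut by arcs into pieces, and there is one more piece than there are arcs. Call a cutting arc positive for the piece on its left, in the chart at the vertex, and negative for the piece on its right.

By Stokes' theorem, the area of a piece is the total height of its positive arcs and corners minus that of its negative ones. So each piece has at least one positive arc or corner. By counting, it has exactly one. A polygon therefore consists of the piece containing its positive corner, with a \emph{half-polygon} attached to each cutting arc of that piece. Here a half-polygon lies to the left of its cutting arc and has only negative corners. In particular, half-polygons do not enter the bands.

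At a vertical segment, let $Y_{il}$, $i<l$, be the weighted count of half-polygons whose right edge runs from strand $i$ to strand $l$. Let $o_i=1$ if strand $i$ is oriented to the right, and $o_i=-1$ otherwise. Define a complex with ordered basis $v_1,v_2,\dots$ and degrees $|v_i|=\mu_i$ by
\[
dv_i=\sum_{l>i}Z_{il}v_l,\qquad Z_{il}=o_iY_{il}.
\]

\begin{lemma}\label{lem:dga}
Passing a singularity at strands $j,j+1$, or a band, has the following effect.
\begin{enumerate}
\item A left cusp adds a summand $dv_j=\pm v_{j+1}$.
\item At a crossing, $\varepsilon\partial b=0$ means $Z_{j,j+1}=0$. The basis vectors $v_j,\ v_{j+1}$ are then replaced by $v_{j+1},\ v_j-bv_{j+1}$.
\item At a right cusp, $\varepsilon\partial c=0$ means $t^{\pm1}=-o_jZ_{j,j+1}$. The complex is then replaced by its quotient by $v=v_j-cv_{j+1}$ and $dv$.
\item Let $Z^\pm$ be the diagonal blocks of the final matrix for the bundles $i^\pm$. The values of the generators in the $i$-th band correspond bijectively to the invertible, degree preserving, upper triangular matrices $g$. The equations $\varepsilon\partial\xi_{kl}=0$ say that $gZ^++Z^-g=0$.
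\end{enumerate}
\end{lemma}

\begin{proof}
The pieces occurring in (1)--(3) are the same as in $\R^3$; compare \cite{Si,Su,LR}. Part (1) is immediate. Let primes denote counts to the right of the singularity, and let $i<j$ and $l>j+1$.

At a crossing, $\partial b=Y_{j,j+1}$ and $Y'_{j,j+1}=0$, while
\begin{align*}
Y'_{ij}&=Y_{i,j+1}+Y_{ij}b,& Y'_{i,j+1}&=Y_{ij},\\
Y'_{j+1,l}&=Y_{jl}-o_jo_{j+1}bY_{j+1,l},& Y'_{jl}&=Y_{j+1,l}.
\end{align*}
At a right cusp, $\partial c=t^{\pm1}+Y_{j,j+1}$. Keeping the old numbering,
\[
Y'_{il}=Y_{il}+(Y_{i,j+1}+Y_{ij}c)\,t^{\mp1}\,(Y_{jl}+cY_{j+1,l}).
\]
The other entries do not change. Multiplying each row by its orientation sign, and using $o_{j+1}=-o_j$ at a cusp, gives (2) and (3).

For (4), take the signs $o_k$ in the bundle $i^+$. Put $J=\operatorname{diag}(o_k)$, $\Delta=\operatorname{diag}(t_k^{-o_k})$ and $\eta_{kl}=-o_ko_l$.

Consider a piece with positive corner at $\xi_{kl}$. If it extends towards $i^+$, it has either no other corner or one corner $\xi_{km}$ with $k<m<l$. If it extends towards $i^-$, it has either no other corner or one corner $\xi_{ml}$ with $k<m<l$. Any other turn would produce a second positive corner. With $\widetilde Y^+=\Delta Y^+\Delta^{-1}$, we get
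\[
\partial\xi_{kl}=\widetilde Y^+_{kl}+\sum_m\eta_{km}\xi_{km}\widetilde Y^+_{ml}
+\eta_{kl}\Big(Y^-_{kl}+\sum_m\eta_{ml}Y^-_{km}\xi_{ml}\Big).
\]
We have $Z^+=JY^+$ and $Z^-=-JY^-$. Put $\Xi=(\xi_{kl})$ and $g=J(I-\Xi)\Delta$. The formula becomes $\partial\Xi=(gZ^++Z^-g)\Delta^{-1}$.
\end{proof}

By induction from the left, each of these complexes satisfies $d^2=0$, is acyclic, and has $d$ of degree $-1$.

\subsection{Proof of Theorem \ref{thm:main}(2)}
As in \cite{LR}, rulings are extracted with Barannikov's normal form \cite{B}. For an involution $\tau$, let $Z_\tau$ have entry $1$ at each arc $(i,j)$ and $0$ elsewhere. Barannikov's theorem says that a strictly upper triangular $Z$ of degree $-1$ with $Z^2=0$ is conjugate to $Z_\tau$ for a unique $\tau$, by a degree preserving upper triangular matrix. We call $\tau$ the \emph{type} of $Z$. The fixed points of $\tau$ give a basis of the homology, so in the acyclic case $\tau$ is a state. The next lemma is a version of the local counts in \cite{HR,Su}.

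\begin{lemma}\label{lem:type}
Let the complex to the left of a singularity have type $\tau$.
\begin{enumerate}
\item A left cusp inserts the arc $(j,j+1)$.
\item At a right cusp, $\varepsilon\partial c=0$ is solvable if and only if $\tau(j)=j+1$. Then $t$ is determined, and for every allowed value of $c$ the arc is deleted.
\item At a crossing, $\varepsilon\partial b=0$ holds if and only if $\tau(j)\ne j+1$. If $\mu_j\ne\mu_{j+1}$, or if the arcs at $j,j+1$ interlace, every allowed value of $b$ gives type $s_j\tau s_j$. Otherwise exactly one value gives $s_j\tau s_j$, and all the others give $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. The type depends only on $d$ and the flag $F_i=\operatorname{span}(v_i,v_{i+1},\dots)$. Looking at $F_j/F_{j+2}$ shows that $Z_{j,j+1}\neq0$ exactly when $\tau(j)=j+1$.

In (2), take a basis in normal form. The summand spanned by its vectors other than the $j$-th and $(j+1)$-st maps isomorphically, with its flag, onto the quotient.

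In (3), the values of $b$ parametrize the graded flags that differ from $F$ in $F_{j+1}$ only. This set does not depend on the basis, so we may assume $Z=Z_\tau$. The value $b=0$ gives $s_j\tau s_j$, and it is the only allowed value if $\mu_j\ne\mu_{j+1}$.

Suppose that $\mu_j=\mu_{j+1}$ and that the arcs interlace. Define $\nu$ by $v_j\mapsto v_{j+1}$, and also $v_{\tau(j)}\mapsto v_{\tau(j+1)}$ if $j$ and $j+1$ are both upper ends or both lower ends. The remaining basis vectors go to $0$. Then $\nu$ is a chain map with $\nu(F_i)\subset F_{i+1}$. The automorphism $1-b\nu$ carries the flag with parameter $0$ to the flag with parameter $b$, so all the new flags have the same type.

If the arcs do not interlace, then those of $s_j\tau s_j$ do. The previous case, applied to the flag with $b=0$, shows that all the other flags have type $\tau$.
\end{proof}

Let $\varepsilon$ be an augmentation. Comparing Lemma \ref{lem:type} with \eqref{eq:cross} shows that its successive types form a normal ruling of $T$. If the final type is $\tau$, the diagonal block of the bundle $\alpha$ has type $\tau^\alpha$. Also, $Z^-$ and $-Z^-$ have the same type. So the equation in Lemma \ref{lem:dga}(4) has a solution $g$ if and only if $\tau^{i^+}=\tau^{i^-}$. Hence $\tau$ is matched.

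Conversely, suppose that a generalized normal ruling is given. By Lemma \ref{lem:type}, we can choose values from left to right so as to realize its states. A switch only requires $\F$ to have two elements. The final state is matched, so we can then choose a solution $g$ in each band. \qed

\subsection{Counting augmentations}
From now on $p=1$.

\begin{definition}\label{def:mono}
A \emph{glued complex} is a finite dimensional acyclic complex over $\F$ with a filtration by subcomplexes, whose successive quotients $C^\alpha$ are indexed by the bundles, together with isomorphisms $\phi_i:H(C^{i^-})\to H(C^{i^+})$. An \emph{equivalence} is a filtered chain map that induces isomorphisms on all $H(C^\alpha)$ and commutes with the $\phi_i$. A \emph{monodromy} is a class of glued complexes under the relation that equivalences generate.

For an augmentation $\varepsilon$, the monodromy $X_\varepsilon$ is the class of its final complex, filtered by the bundles, with $\phi_i$ induced by the matrix $g$ of the $i$-th band.
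\end{definition}

Call a glued complex \emph{minimal} if $d=0$ on every $C^\alpha$. By the normal form, each glued complex is the sum of a minimal one and one whose quotients $C^\alpha$ are acyclic. An equivalence induces an equivalence of the minimal summands, and this is an isomorphism. So monodromies are isomorphism classes of minimal glued complexes. For the annulus, $d$ is then an isomorphism $C^{1^+}\to C^{1^-}$, and the monodromy is the conjugacy class of $\phi_1d$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $u=q^{1/2}$, so that $q-1=uz$. Let $\cro(\tau)$ be the number of interlacing pairs of arcs of $\tau$. For a reduced balanced state $\tau$ with bundle sizes $k_i$, let $m_\tau$ be the average of the monodromies $[Z_\tau,\phi]$, over all tuples $\phi$ of invertible upper triangular matrices. Define
\[
\Phi_q(\tau)=u^{\sum_i\binom{k_i}2-\cro(\tau)}\,m_\tau .
\]

\emph{Step 1: the front.} Let $T$ have $n_\times$ crossings and $n_\succ$ right cusps. Consider a ruling with final state $\tau$ and $s$ switches. Each of its other crossings raises or lowers $\cro$ by $1$, and cusps do not change $\cro$. So $(n_\times-s-\cro(\tau))/2$ crossings lower it.

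By Lemma \ref{lem:type}, each lowering crossing and each right cusp allows $q$ choices. Each switch allows $q-1$ choices, and each raising crossing allows one. Summing over rulings, the number of solutions on $T$ with final type $\tau$ is
\begin{equation}\label{eq:T}
u^{n_\times+n_\succ-\cro(\tau)}(q-1)^{n_\succ}\,(R(T),\tau).
\end{equation}

\emph{Step 2: the bands.} Let $\tau$ be matched. Suppose that $\upsilon=\tau^{i^+}$ has $\pi$ arcs and $k$ fixed points, so that $n=k+2\pi$. Let $\iota$ be the number of interlacing pairs in $\upsilon$, where a fixed point interlaces the arcs that contain it. The solutions $g$ form a torsor under the group of flag preserving automorphisms of $Z_\upsilon$.

An element of this group has $k+\pi$ nonzero diagonal parameters. It also has the following free parameters: one for each arc, two for each pair of arcs, one for each other pair of summands, and one more for each interlacing pair. The order of the group is therefore
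\begin{equation}\label{eq:band}
(q-1)^{k+\pi}q^{\pi^2+\pi k+\binom k2+\iota}=(q-1)^nu^{\binom n2}\cdot z^{-\pi}u^{\binom k2+2\iota}.
\end{equation}
The group maps onto the group of flag preserving automorphisms of the homology. So the average of $[X_\varepsilon]$ over all choices in the bands is $m_{\bar\tau}$.

Now multiply \eqref{eq:T} by \eqref{eq:band} for every band, and sum over the matched states $\tau$. Use
\[
r=n_\times+n_\succ+\sum_i\tbinom{n_i}2,\qquad \beta=n_\succ+\sum_in_i,\qquad \cro(\tau)=\cro(\bar\tau)+2\sum_i\iota_i .
\]
The normalized count becomes $\sum_\tau(R(T),\tau)\,z^{-\pi(\tau)}\,\Phi_q(\bar\tau)$. This is the asserted formula.

\emph{Step 3: $\Phi_q$ is well defined and injective.} Monodromies with different dimensions $(k_i)$ are distinct, so we may fix the $k_i$. Let $G=\prod_i GL_{k_i}(\F_q)$, with upper triangular subgroup $B$.

Let $\mathcal Y$ be the set of acyclic differentials that are strictly block upper triangular with respect to the bundles, taken modulo conjugation by block unipotent upper triangular matrices. One copy of $G$ acts on $\mathcal Y$ through the bundles $i^+$, and another through the bundles $i^-$. This makes $W=\R[\mathcal Y]$ a bimodule over $A=\R[G]$. The orbits of the diagonal $G$ are the monodromies, so these form a basis of $W/[A,W]$.

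Let $e\in A$ be the average of the elements of $B$. By the normal form, the $B\times B$ orbits in $\mathcal Y$ are indexed by the reduced states. Hence $eWe$ has a basis consisting of the averages $\nu_\tau$ of these orbits. The image of $\nu_\tau$ in $W/[A,W]$ is $m_\tau$.

The Hecke algebra $H=eAe$ is generated by the elements $h_j=q\,es_je$, with $s_j$ a simple transposition in one of the factors of $G$. The element $h_j$ sums over the $q$ flags in Lemma \ref{lem:type}(3). If the arcs of $\tau$ at $j,j+1$ do not interlace and $\tau'=s_j\tau s_j$, that lemma gives
\[
h_j\nu_\tau=\nu_{\tau'}+(q-1)\nu_\tau,\qquad h_j\nu_{\tau'}=q\nu_\tau,
\]
and the same holds for the right action. In the basis $u^{-\cro(\tau)}\nu_\tau$, therefore, $h_j$ acts as $u\sigma_j^{i^+}$ on one side and as $u\sigma_j^{i^-}$ on the other. So the corresponding summand of $\R\otimes\cM^1$ is $eWe/[H,eWe]$. Up to a nonzero constant, $\Phi_q$ is the natural map
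\[
eWe/[H,eWe]\longrightarrow W/[A,W].
\]

This map has a left inverse. Since $A$ is semisimple, $AeA=Af$ for a central idempotent $f$. Write $f=\sum_jx_jey_j$ and put $\operatorname{tr}(w)=\sum_jey_jwx_je$. For $x\in A$ we have, modulo $[H,eWe]$,
\[
\operatorname{tr}(xw)=\sum_{j,l}(ey_jxx_le)(ey_lwx_je)\equiv\sum_{j,l}(ey_lwx_je)(ey_jxx_le)=\operatorname{tr}(wx).
\]
So $\operatorname{tr}$ is defined on $W/[A,W]$. For $w\in eWe$ we have $\operatorname{tr}(w)\equiv w\,efe=w$, as required.

Finally, by Theorem \ref{thm:coef}, two links $L$ and $L'$ have the same extremal coefficient exactly when $\cR^1(L)-\cR^1(L')$ is a torsion element of $\Q\otimes\cM^1_n$, for $n$ large. This is a finitely generated module over $\Q[z^{\pm1}]$. So an element is torsion exactly when it vanishes at infinitely many of the values $z=q^{1/2}-q^{-1/2}$. The last assertion now follows from the injectivity of $\Phi_q$.
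\end{proof}

\end{document}
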